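# Panel Regression with Factors of Unknown Number and Strength: One Standard Error per Weak Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linear panel regression with at most $R$ interactive fixed effects. If each factor is either strong or absent, ignorance of their number can be free to first order. We determine its cost when factor strength is unrestricted. The benchmark is the infeasible least squares estimator that observes the interactive effects. Under unknown separable serial and cross-sectional dependence, the smallest distance from this benchmark that can be guaranteed with probability approaching one is exactly $R$ standard errors. If the errors are known to be uncorrelated and homoscedastic, it is exactly $R/\sqrt2$ standard errors. These constants hold for every high-rank, strictly exogenous design and every relative growth of the two panel dimensions. They are attained by new estimators that discard the outlying eigenvalues of a non-symmetric matrix. The upper bounds do not need normality, and the first extends to non-separable dependence. We also obtain confidence intervals that are valid for all factor strengths, together with matching lower bounds on their length.

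**JEL-Classification:** C13, C23, C38

## 1 Introduction

Interactive fixed effects allow unobserved common shocks to affect units differently and to be correlated with the regressors (Pesaran 2006; Bai 2009). A researcher rarely knows how many such shocks there are, or whether all of them are large enough to be seen in the data. This paper determines what that lack of knowledge costs.

The model for $N$ units and $T$ periods is
$$
Y=\beta^0\cdot X+\Gamma+e,\qquad \beta\cdot X:=\sum_{k=1}^K\beta_kX_k,\qquad R^0:=\operatorname{rank}(\Gamma)\le R. \tag{1.1}
$$
All matrices are $N\times T$. We condition on $X_k$ and $\Gamma$, so the regressors are strictly exogenous. The bound $R\ge1$ is known, and $\Gamma$ is otherwise arbitrary. The parameter of interest is $\beta_1^0$.

Moon and Weidner (2015) proved that least squares (LS) with $R$ factors is asymptotically equivalent to LS with $R^0$ factors. They assume strong factors, iid normal errors and proportional growth of $N$ and $T$. Liao, Tong, Wang and Xiu (2026) give a related result for factor-augmented regressions.

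Weak factors change the picture. For iid normal errors, Zhu (2019) showed that the rate $\sqrt{NT}$ survives, but that robust confidence intervals cannot match those available under strong factors. Armstrong, Weidner and Zeleneev (2025) constructed robust intervals for general errors. Their allowance for bias is of the order of $\sqrt{\max(N,T)/\min(N,T)}$ standard errors, and Freeman (2026) documents the resulting loss of power. To our knowledge, neither the size of the unavoidable bias nor an estimator that attains it has been found, even for iid normal errors with $N=T$.

Our main result, in Section 3, supplies both. Let $\widehat\beta^{\rm or}$ be the oracle, that is, the OLS estimator of $\beta_1^0$ with outcome $Y-\Gamma$, and let ${\rm se}$ be its standard deviation. We find the infimum of the numbers $a$ for which some estimator satisfies
$$
|\widehat\beta-\widehat\beta^{\rm or}|\le a\cdot{\rm se}\quad\text{with probability approaching one, uniformly in }\Gamma .
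$$
The answer is $R$ under unknown separable dependence, and $R/\sqrt2$ under uncorrelated homoscedastic errors.

The first bound adapts to the data: only undetected factors contribute to it. The same computation delivers the standard error, without an ordering of the units or a bandwidth. With one possibly undetected factor, the 95% critical value rises from 1.96 to 2.65. For $R=1$ and uncorrelated homoscedastic errors it rises to 2.36. These values cannot be lowered for any estimator that matches the oracle when the extra factor is absent.

Section 2 introduces the assumptions and the quantity that governs the cost. Section 4 presents the intermediate results and their sources in random matrix theory. Section 5 concludes. All proofs are in the appendix.

*Notation.* We write $\|M\|$ and $\|M\|_{HS}$ for the spectral and Hilbert–Schmidt norms, and $\langle M,M_1\rangle={\rm Tr}(M'M_1)$. The singular values are $s_1(M)\ge s_2(M)\ge\dots$, and $M_{(r)}$ is $M$ with its $r$ leading singular components deleted. Eigenvalues are counted with algebraic multiplicity. Transposing if necessary, we take $T\le N$. Limits are as $T\to\infty$, with $K$ and $R$ fixed, along arbitrary sequences that satisfy the assumptions with fixed constants. All results are therefore uniform. The letters $c,C$ denote positive constants that may change from line to line, and "wpa1" abbreviates "with probability approaching one".

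## 2 The Oracle and the Noise Radius

Let $X_\perp$ be the residual from the pooled regression of $X_1$ on $X_2,\dots,X_K$. Put $\nu=\|X_\perp\|_{HS}$ and $W=X_\perp/\nu$. Then
$$
\widehat\beta^{\rm or}=\frac{\langle W,Y-\Gamma\rangle}{\nu}=\beta_1^0+\frac{\langle W,e\rangle}{\nu},\qquad {\rm se}=\frac\omega\nu,\qquad \omega^2={\rm Var}\langle W,e\rangle .
$$

**Assumption ER (Errors).**

(i) ${\rm vec}(e)=\Psi\xi$, where $\Psi$ is non-random and $\xi$ is a vector of any finite length. Its entries are independent, with mean zero, variance one and $\mathbb E|\xi_i|^p\le C$ for some $p>4$.

(ii) The eigenvalues of $\Psi\Psi'$ lie in $[\underline\sigma^2,\overline\sigma^2]$, where $0<\underline\sigma\le\overline\sigma<\infty$.

(iii) $\|\mathbb E(eM'e)\|_{HS}\le C\|M\|_{HS}$ for every non-random $N\times T$ matrix $M$.

**Assumption HR (High-Rank Regressors).** For all $\alpha\neq0$, we have $0<\|\alpha\cdot X\|^2\le C\|\alpha\cdot X\|_{HS}^2/T$.

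The errors are called *separable* if ${\rm Cov}(e_{it},e_{js})=\Sigma_{N,ij}\Sigma_{T,ts}$, and *spherical* if $\Psi\Psi'=\sigma^2I$.

**Remarks**

(i) Assumption ER permits heteroscedasticity and dependence in both dimensions, of unknown form. Part (iii) holds for separable errors, since then $\mathbb E(eM'e)=\Sigma_NM\Sigma_T$. By the Schur test it also holds if $\max_t\sum_s\|\mathbb E(e_{\cdot s}e_{\cdot t}')\|\le C$, or under the analogous condition across units.

(ii) Regressors may contain factors of their own. Suppose that $s_{q+1}(X_k)=O(\sqrt N)$ for a fixed $q$, and that $\sum_{j>Kq}s_j^2(\alpha\cdot X)\ge cNT\|\alpha\|^2$. The latter has the form of the non-collinearity condition of Moon and Weidner (2015). Multiply (1.1) on the right by an orthonormal basis for the complement of the $q$ leading right singular vectors of all the $X_k$. The transformed model satisfies HR and inherits ER and the rank bound. Our statements, including the definition of the oracle, then refer to the transformed model.

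The oracle's error is ${\rm Tr}(Z)/\nu$, where $Z=W'e$ is a non-symmetric $T\times T$ matrix. For symmetric $M$ define
$$
\mathcal S[M]=\mathbb E(Z'MZ),\qquad \mathcal S^*[M]=\mathbb E(ZMZ').
$$
The *noise radius* $\rho$ is the square root of the spectral radius of the linear map $\mathcal S$.

**Lemma 2.1 (Noise Radius).** *Under ER and HR we have $\underline\sigma\le\rho\le\overline\sigma$, and for all $j\ge0$,*
$$
c\rho^{2j}I\le\mathcal S^j[I]\le C\rho^{2j}I,\qquad \|\mathcal S^{*j}[I]\|\le C\rho^{2j}.
$$
*If the errors are separable, then $\rho=\omega$ and $\mathcal S^{j+1}[I]=\rho^{2j}\mathcal S[I]$.*

Thus $\rho/\nu$ equals one standard error whenever the errors are separable.

## 3 Main Result

Fix $\epsilon>0$. Let $\kappa\to\infty$ with $\kappa\le\log T$, and let $J\to\infty$ be an integer with $J\le\sqrt{\log T}$. For separable errors $J=1$ is also allowed. The *trimmed trace estimator* is computed in four steps.

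1. Let $P$ project onto the span of all columns of $X_1,\dots,X_K$. Let $(\widetilde\beta,\widetilde\Gamma)$ minimize $\|PY-\beta\cdot X-\Gamma\|_{HS}$ subject to ${\rm rank}(\Gamma)\le R$. Put $B=W'(Y-\widetilde\beta\cdot X)$.
2. Let $\bar s_j=s_j(B)/s_{R+1}(B)$. Let $\widehat r$ be the largest $r\in\{1,\dots,R\}$ with $\bar s_r\ge\kappa\,\bar s_{r+1}^{\,R+1}$, or zero if there is none. Put $\widehat B=B_{(\widehat r)}$.
3. Put $\widehat\rho=\big(\|\widehat B^{J+1}\|_{HS}/\|\widehat B\|_{HS}\big)^{1/J}$.
4. Let ${\rm Tr}_{\rm in}(M)$ be the sum of those eigenvalues of $M$ that have modulus at most $(1+\epsilon)\widehat\rho$. Put
$$
\widehat\beta^{\rm tr}=\widetilde\beta_1+{\rm Tr}_{\rm in}(\widehat B)/\nu .
$$

The estimator is real, because complex eigenvalues come in conjugate pairs. Let $\widehat R$ be $\widehat r$ plus the number of eigenvalues discarded in Step 4. It counts the detected factors.

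A second estimator exploits spherical errors. Let $W=USV'$ be a singular value decomposition with $S$ of size $T\times T$. Put $\tau={\rm Tr}(S)$ and $\mathcal H(M)=S^{1/2}(U'MV+V'M'U)S^{1/2}/\sqrt2$, and define
$$
\widehat\beta^{\rm sym}=\widetilde\beta_1+\frac1{\sqrt2\,\nu}\,{\rm Tr}_{\rm in}\begin{pmatrix}\mathcal H(Y-\widetilde\beta\cdot X)&-\widehat\rho^{\,2}\tau S\\ I&0\end{pmatrix}.
$$

**Theorem 3.1 (Main Result: Upper Bounds).** *Let ER and HR hold.*

*(i) We have $\widehat\rho=\rho+o_P(1)$, $\widehat R\le R^0$ wpa1, and*
$$
\nu\,|\widehat\beta^{\rm tr}-\widehat\beta^{\rm or}|\le(1+\epsilon)(R^0-\widehat R)\,\rho+o_P(1).
$$
*For separable errors, therefore,*
$$
|\widehat\beta^{\rm tr}-\widehat\beta^{\rm or}|/{\rm se}\le(1+\epsilon)(R^0-\widehat R)+o_P(1).
$$

*(ii) If $R^0=0$ or $s_{R^0}(W'\Gamma)/\kappa\to\infty$, then $\widehat R=R^0$ wpa1 and $\widehat\beta^{\rm tr}=\widehat\beta^{\rm or}+o_P({\rm se})$.*

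*(iii) For spherical errors, $|\widehat\beta^{\rm sym}-\widehat\beta^{\rm or}|/{\rm se}\le(1+\epsilon)R^0/\sqrt2+o_P(1)$.*

For the converse a small class of errors suffices. Fix a known $\sigma>0$ and $\delta\in(0,1]$. Let $\mathcal P_\delta$ contain all models (1.1) in which the rows of $e$ are iid $\mathcal N(0,\Sigma)$ for some $\Sigma$ with $\delta\sigma^2I\le\Sigma\le\sigma^2I$. These errors are separable and satisfy ER. The class $\mathcal P_1$ has iid normal errors. Let $z_u$ be the standard normal $u$-quantile, and ${\rm cv}_\alpha(a)$ the $1-\alpha$ quantile of $|\mathcal N(a,1)|$. An interval is *valid* on a class if its minimal coverage there is at least $1-\alpha-o(1)$.

**Theorem 3.2 (Main Result: Lower Bounds).** *Take any sequence of designs that satisfies HR. Suppose that either*
$$
0<\gamma<1\ \text{ and }\ 0<\delta<(1-\gamma^2)^R,\qquad\text{or}\qquad 0<\gamma<1/\sqrt2\ \text{ and }\ \delta=1 .
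$$

*(i) Every estimator $\check\beta$ satisfies*
$$
\liminf_{T\to\infty}\ \sup_{\mathcal P_\delta}\ \mathbb P\big(|\check\beta-\widehat\beta^{\rm or}|>\gamma R\cdot{\rm se}\big)>0 .
$$

*(ii) Suppose that $\check\beta=\widehat\beta^{\rm or}+o_P({\rm se})$ along a sequence in $\mathcal P_1$ with $R^0$ factors. Then, along some sequence in $\mathcal P_\delta$,*
$$
(\check\beta-\beta_1^0)/{\rm se}\Rightarrow\mathcal N\big(\gamma(R-R^0),1\big).
$$
*If moreover $\check\beta\pm\check\chi\sigma/\nu$ is valid on $\mathcal P_\delta$, and the statistic $\check\chi$ converges in probability to $\chi$ along the first sequence, then $\chi\ge{\rm cv}_\alpha(\gamma(R-R^0))$.*

*(iii) There is $\alpha_0>0$ such that, for $\alpha<\alpha_0$, every interval $\check\beta\pm\chi\sigma/\nu$ with constant $\chi$ that is valid on $\mathcal P_\delta$ has $\chi\ge z_{1-\alpha/2}+\gamma R$.*

Since $\epsilon$ and $\gamma$ are arbitrary in their ranges, the constants $1$ and $1/\sqrt2$ are exact. The next result provides intervals that match parts (ii) and (iii).

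**Theorem 3.3 (Confidence Intervals).** *Let ER and HR hold. Suppose that $\langle W,e\rangle/\omega\Rightarrow\mathcal N(0,1)$ and $\widehat\omega=\omega+o_P(1)$; for separable errors one may take $\widehat\omega=\widehat\rho$. Put $\widehat a=(1+\epsilon)(R-\widehat R)\widehat\rho/\widehat\omega$.*

*(i) The interval $\widehat\beta^{\rm tr}\pm(z_{1-\alpha/2}+\widehat a)\,\widehat\omega/\nu$ has coverage at least $1-\alpha-o(1)$.*

*(ii) The same is true of $\widehat\beta^{\rm tr}\pm{\rm cv}_\alpha(\widehat a)\,\widehat\omega/\nu$ if the tuning constants are drawn independently of the data, with $\epsilon$ uniform on a fixed interval $(0,\epsilon_0)$ and $\kappa=(\log T)^\zeta$, where $\zeta$ is uniform on $(0,1)$.*

*For spherical errors both statements hold for $\widehat\beta^{\rm sym}$ with $\widehat a=(1+\epsilon)R/\sqrt2$.*

**Remarks**

(i) Theorem 3.1(ii) is the counterpart of the result of Moon and Weidner (2015). To read its condition, suppose that $K=1$ and that $X_1$ has iid standard normal entries independent of $\Gamma$. Then $s_{R^0}(W'\Gamma)$ is of order $s_{R^0}(\Gamma)/\sqrt N$, which is of order $\sqrt T$ for strong factors.

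(ii) The central limit theorem assumed in Theorem 3.3 concerns the oracle alone. It follows from Lyapunov's theorem if the entries of $\Psi'{\rm vec}(W)$ tend to zero uniformly. As $\|W\|\to0$, this is automatic when each shock loads on a matrix of rank one. Examples are independent $e_{it}$, and a matrix of independent shocks multiplied by $\Sigma_N^{1/2}$ and $\Sigma_T^{1/2}$.

(iii) The randomization in Theorem 3.3(ii) serves only to keep a factor from sitting exactly on a threshold.

(iv) For non-separable errors the cost per factor is at most $\rho/\nu\le\overline\sigma/\nu$. Theorem 3.2 shows that $\overline\sigma/\nu$ is the exact worst case when $\underline\sigma$ may be small. We do not claim that $\rho/\nu$ is optimal at each non-separable covariance.

### Heuristic Discussion of the Main Result

The omitted variable bias of OLS is ${\rm Tr}(W'\Gamma)/\nu$. It is a sum of at most $R^0$ eigenvalues, divided by $\nu$. The eigenvalues of the noise $Z=W'e$ are confined, asymptotically, to a disc of radius $\rho$. An eigenvalue of $W'\Gamma$ outside the disc reappears at the same place in the spectrum of $B$, so its contribution can be removed. An eigenvalue inside the disc cannot be located, but it contributes at most $\rho$. For separable errors the radius of the disc equals the standard deviation of ${\rm Tr}(Z)$, which explains the constant one.

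Spherical errors permit a better test for a factor, because $\mathbb E(ZZ')$ and $\mathbb E(Z'Z)$ are then known up to scale. When they are unknown, the excess variation that a factor creates can be offset by lower error variance in the same direction.

## 4 Asymptotic Theory and Discussion

Assumptions ER and HR are maintained in this section.

### 4.1 The Preliminary Estimator

**Lemma 4.1.** $\|(\widetilde\beta-\beta^0)\cdot X\|=O_P(1)$.

The proof adapts the consistency argument of Moon and Weidner (2015). The projection $P$ removes the dependence on $N/T$.

### 4.2 The Spectrum of the Noise

We treat two matrix functions together:
$$
\text{(a) }\ H(z)=z-Z,\qquad\qquad\text{(b) }\ H(z)=z-\mathcal H(e)+\sigma^2\tau S/z\ \text{ for spherical errors.}
$$
Let $\mathcal V\subset\mathbb R^T$ be a non-random subspace of dimension $2R$. Block subscripts $1$ and $2$ refer to $\mathcal V$ and $\mathcal V^\perp$.

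**Theorem 4.2.** *There is $b>0$ such that, in both cases, wpa1 and for all complex $z$ with $|z|\ge(1+\epsilon/2)\rho$,*
$$
\|H_{12}\|+\|H_{21}\|+\|H_{22}^{-1}\|\le C,\qquad \|H_{11}-H_{12}H_{22}^{-1}H_{21}-z\|\le CT^{-b}. \tag{4.1}
$$
*Furthermore $\|Z\|\le C$ wpa1, and uniformly over $1\le j\le\sqrt{\log T}+1$,*
$$
\|Z^j\|_{HS}^2=(1+o_P(1))\,{\rm Tr}\,\mathcal S^j[I]. \tag{4.2}
$$

### 4.3 Expansion of the Estimators

Put $A=W'\Gamma$.

**Theorem 4.3.** *We have $\widehat\rho=\rho+o_P(1)$, and $\widehat r\le{\rm rank}(A)$ wpa1. Let $m$ be the number of discarded eigenvalues. Let $\theta_1,\dots,\theta_{2R}$ be the non-zero eigenvalues of $A_{(\widehat r)}$, padded with zeros. Wpa1, $m\le2R$ and the $\theta_j$ can be ordered so that*
$$
|\theta_j|\ge(1+\epsilon)\rho-o_P(1)\quad(j\le m),\qquad |\theta_j|\le(1+\epsilon)\rho+o_P(1)\quad(j>m),
$$
*and*
$$
\nu(\widehat\beta^{\rm tr}-\widehat\beta^{\rm or})=\sum_{j>m}\theta_j+o_P(1).
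$$
*For spherical errors the same expansion holds for $\sqrt2\,\nu(\widehat\beta^{\rm sym}-\widehat\beta^{\rm or})$, with $\mathcal H(\Gamma)$ in place of $A_{(\widehat r)}$.*

**Remarks**

(i) That outliers of a non-symmetric iid matrix reproduce the eigenvalues of a bounded low-rank perturbation is due to Tao (2013). Chen, Cheng and Fan (2021) and Bao, Cheong, Lee and Li (2025) use this for signal estimation and detection. Han (2024) treats inhomogeneous matrices. Here the perturbation may have arbitrary norm and need not be normal, yet we need its trace to accuracy $o_P(1)$. Step 2 makes this possible.

(ii) The block matrix in $\widehat\beta^{\rm sym}$ is an analogue of the reduced non-backtracking matrix of Krzakala et al. (2013). Related corrected spectral methods are analysed by Bandeira, Cipolloni, Schröder and van Handel (2024).

### 4.4 Hiding a Factor

For $|\theta|<1$ define two random transformations of an $N\times T$ matrix $M$.

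*Type I.* Draw $u\sim\mathcal N(0,I_N)$, put $v=W'u/\|W'u\|$, and set
$$
\mathcal K_\theta M=M\big[I-(1-\sqrt{1-\theta^2})\,vv'\big]+\theta uv' .
$$

*Type II.* Draw $g$ uniformly from $\{-1,1\}^T$, and set
$$
\mathcal K_\theta M=M+(\theta/\sqrt2)\,US^{1/2}gg'S^{1/2}V' .
$$

Each adds one factor. Its inner product with $W$ is $\theta+o_P(1)$ for Type I and $\theta/\sqrt2$ for Type II. Let $\Xi$ be an $N\times T$ matrix of iid standard normal variables.

**Theorem 4.4.** *For either type, any $|\theta|<1$ and any fixed number $n$ of independent applications, the laws of $\mathcal K_\theta^n\Xi$ and $\Xi$ are mutually contiguous.*

**Remarks**

(i) Contiguity of spiked and pure noise models below a spectral threshold is studied by Onatski, Moreira and Hallin (2013) and Perry, Wein, Bandeira and Moitra (2018). Our second moment bound for Type II is a weighted form of the standard spiked Wigner calculation.

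(ii) Negative covariance spikes are used to conceal planted structure by Bandeira, Kunisky and Wein (2020). Type I instead balances such a spike against a factor in the mean, and ties both to the design. The entries of $(\mathcal K_\theta\Xi)v$ have variance $\theta^2+(1-\theta^2)=1$, exactly as without the factor.

## 5 Conclusions

Under unknown separable dependence, an undetected factor need not shift a $t$-statistic by more than one, and no estimator can guarantee less. Under spherical errors the corresponding number is $1/\sqrt2$. Robustness to weak factors thus has a known price that does not grow with $N/T$.

The results are asymptotic, and we have not studied the choice of tuning constants in small samples. They do not cover pre-determined regressors. At a fixed level $\alpha$, our intervals are shown to be optimal among those centered at an estimator that matches the oracle when no weak factor is present. Among all fixed-length intervals we have shown optimality only as $\alpha\to0$.

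## A Appendix

### A.1 Proof of Lemma 2.1

Let $M\ge0$. Decomposing $WMW'$ into rank one matrices and applying ER(ii) gives
$$
\underline\sigma^2\,{\rm Tr}(WMW')\,I\le\mathcal S[M]\le\overline\sigma^2\,{\rm Tr}(WMW')\,I. \tag{A.1}
$$
In particular $\underline\sigma^2I\le\mathcal S[I]\le\overline\sigma^2I$. As $\mathcal S$ preserves the semidefinite order, $\underline\sigma\le\rho\le\overline\sigma$.

The Perron–Frobenius theorem for cones gives a non-zero $M_0\ge0$ with $\mathcal S[M_0]=\rho^2M_0$. By (A.1) we can scale it so that $I\le M_0\le(\overline\sigma/\underline\sigma)^2I$. Applying $\mathcal S^j$ to these inequalities proves the bounds on $\mathcal S^j[I]$.

HR implies $\|W\|^2\le C/T$. For a unit vector $x$ and $j\ge1$, (A.1) therefore gives
$$
x'\mathcal S^{*j}[I]x={\rm Tr}\,\mathcal S^j[xx']\le(C/T)\,{\rm Tr}\,\mathcal S^{j-1}[I]\le C\rho^{2j}.
$$
For separable errors $\mathcal S[M]={\rm Tr}(W'\Sigma_NWM)\,\Sigma_T$. This map has rank one, and its non-zero eigenvalue is ${\rm Tr}(W'\Sigma_NW\Sigma_T)=\omega^2$. ∎

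### A.2 Comparison with Free Operators

Let $O$ have orthonormal columns with $OO'=P$. It has at most $KT$ columns. Both estimators and the oracle depend on the errors only through
$$
\bar e=O'e/\sqrt T=\sum_i\xi_iF_i,\qquad \|F_i\|_{HS}^2\le C/T,\qquad \sum_i\|F_i\|_{HS}^2\le CT .
$$
Terms with $F_i=0$ are omitted. The matrices $Z$ and $\mathcal H(e)$ are images of $\bar e$ under linear maps that are bounded for the Hilbert–Schmidt norm.

**Truncation.** We use a moment-preserving truncation, similar to one in Erdős, Knowles, Yau and Yin (2012). Fix $b>0$ with $4b<1/2-2/p$. Put $u_i=T^{-4b}/\|F_i\|_{HS}$, which exceeds one for large $T$. Then
$$
\sum_iu_i^{-p}\le CT^{4bp+2-p/2}\to0 .
$$
Let $\mathcal A_i$ be the union of $\{|\xi_i|>u_i\}$ and an auxiliary independent event of probability $u_i^{-p}$. Then $u_i^{-p}\le\mathbb P(\mathcal A_i)\le Cu_i^{-p}$ and $\mathbb E(\xi_i^2\mid\mathcal A_i)\le Cu_i^2$. On $\mathcal A_i$, replace $\xi_i$ by its conditional mean plus or minus its conditional standard deviation, with an independent fair sign.

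This preserves independence, means and variances. Wpa1 it changes no entry of $\xi$. For the upper bounds we may therefore assume that $|\xi_i|\,\|F_i\|_{HS}\le CT^{-4b}$.

**The comparison theorem.** Let $l_i$ be the creation operators on the full Fock space, so that $l_i^*l_j=1\{i=j\}$. The $l_i+l_i^*$ form a free semicircular family. For $L=L_0+\sum_i\xi_iL_i$ put
$$
L_{\rm free}=L_0\otimes1+\sum_iL_i\otimes(l_i+l_i^*).
$$
We suppress factors $\otimes1$ below.

We use the following statement, which combines Theorem 2.6 of Brailovskaya and van Handel (2024) with Theorem 2.10 of Bandeira, Boedihardjo and van Handel (2023). Let $L$ be self-adjoint of dimension $d$, with $\|\xi_iL_i\|\le\mathsf r$ almost surely. Let $\mathsf s^2=\|\sum_iL_i^2\|$, and let $\mathsf v^2$ be the norm of the covariance matrix of the entries of $L$. For $t\ge\log d$, with probability at least $1-2de^{-t}$, every eigenvalue of $L$ is within
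$$
C\big\{(\mathsf v\mathsf s)^{1/2}t^{3/4}+\mathsf vt^{1/2}+\mathsf r^{1/3}\mathsf s^{2/3}t^{2/3}+\mathsf rt\big\} \tag{A.2}
$$
of the spectrum of $L_{\rm free}$. The constant $C$ is universal.

Call a square matrix $L=L_0+\mathcal L(\bar e)$ *admissible* if its dimension is $O(T\log T)$, $L_0$ is non-random and possibly complex, and $\mathcal L$ is a non-random linear map with $\|\mathcal L(M)\|_{HS}\le(\log T)\|M\|_{HS}$. An event has *overwhelming probability* if its complement has probability $O(T^{-n})$ for every $n$.

**Lemma A.1.** *Let $L$ be admissible. Each of the following holds with overwhelming probability.*

*(i) $\|L\|\le\|L_{\rm free}\|+T^{-b}$. If $L_{\rm free}$ is invertible, then $s_{\min}(L)\ge\|L_{\rm free}^{-1}\|^{-1}-T^{-b}$.*

*(ii) Let $x,y$ be non-random real unit vectors and $\mu$ a scalar. If $\|L_{\rm free}^{-1}\|\le C_0$ and $\|x'L_{\rm free}^{-1}y-\mu\|\le T^{-b}$, then $|x'L^{-1}y-\mu|\le CT^{-b}$.*

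*Proof.* (i) Apply (A.2) to $\begin{pmatrix}0&L\\L^*&0\end{pmatrix}$ with $t=(\log T)^2$. We have $\mathsf v\le CT^{-1/2}\log T$, $\mathsf s\le\sqrt d\,\mathsf v$ and $\mathsf r\le CT^{-4b}\log T$. So (A.2) is at most $(\log T)^C(T^{-1/4}+T^{-4b/3})$, which is below $T^{-b}$ for large $T$.

(ii) By (i), $\|L^{-1}\|\le2C_0$. The admissible matrix $L_w=\begin{pmatrix}L&y\\x'&w\end{pmatrix}$ is singular at $w=x'L^{-1}y$. Consider the set
$$
\{w\in\mathbb C:\ |w|\le2C_0,\ |w-\mu|\ge C_1T^{-b}\},\qquad C_1\ge2 .
$$
On this set $w-x'L_{\rm free}^{-1}y$ has an inverse of norm at most $2T^b/C_1$. For large $C_1$, block inversion gives $\|(L_w)_{\rm free}^{-1}\|\le T^b/3$. By (i) and a union bound, $s_{\min}(L_w)\ge2T^{-b}$ on a $T^{-b}$-net of the set. Hence $L_w$ is invertible on the whole set, which therefore does not contain $x'L^{-1}y$. ∎

For a real square matrix $G=\sum_i\xi_iG_i$, put $\ell_1=\sum_iG_i\otimes l_i$ and $\ell_2=\sum_iG_i'\otimes l_i$. The relations $l_i^*l_j=1\{i=j\}$ give
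$$
G_{\rm free}=\ell_1+\ell_2^*,\quad \ell_1^*M\ell_1=\mathbb E(G'MG),\quad \ell_2^*M\ell_2=\mathbb E(GMG'),\quad \ell_2^*\ell_1=\mathbb E(G^2). \tag{A.3}
$$
Calculations of this kind are standard; see Lehner (1999). In particular $\|G_{\rm free}\|\le\|\mathbb EG'G\|^{1/2}+\|\mathbb EGG'\|^{1/2}$. By Lemma A.1(i), with $\bar e$ padded by zeros,
$$
\|\bar e\|+\|Z\|+\|\mathcal H(e)\|\le C\quad\text{wpa1}. \tag{A.4}
$$

### A.3 Proofs of Lemma 4.1 and Theorem 4.2

**Proof of Lemma 4.1.** Put $D=(\widetilde\beta-\beta^0)\cdot X$ and $G=\widetilde\Gamma-P\Gamma$. Since ${\rm rank}(G)\le2R$, HR gives
$$
|\langle D,G\rangle|\le\sqrt{2R}\,\|D\|\,\|G\|_{HS}\le CT^{-1/2}\|D\|_{HS}\|G\|_{HS}.
$$
The same inequality shows that the LS objective is coercive for large $T$, so a minimizer exists. Comparing its value with that at $(\beta^0,P\Gamma)$ yields
$$
\tfrac12\big(\|D\|_{HS}^2+\|G\|_{HS}^2\big)\le\|D+G\|_{HS}^2\le2|\langle e,D\rangle|+2\sqrt{2R}\,\|Pe\|\,\|G\|_{HS}.
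$$
The matrix $D$ lies in a non-random space of dimension $K$, so $|\langle e,D\rangle|=O_P(1)\|D\|_{HS}$. By (A.4), $\|Pe\|=O_P(\sqrt T)$. Hence $\|D\|_{HS}=O_P(\sqrt T)$, and HR completes the proof. ∎

**Proof of Theorem 4.2.** *Step 1: covariance bounds.* Write $H(z)=z-G+D/z$. In case (a), $G=Z$ and $D=0$. In case (b), $G=\mathcal H(e)$ and $D=\sigma^2\tau S$. We claim that, for some $\varrho=\rho+o(1)$, all $j$ and all real unit vectors $x$,
$$
\|\ell_1^j\|+\|\ell_2^j\|\le C\varrho^j,\qquad \|\ell_2^*\ell_1-D\|+\|x'\ell_1\|+\|\ell_2^*x\|\le CT^{-1/2}. \tag{A.5}
$$
The bounds involving $x$ follow from (A.3) and $\mathbb E(x'Gy)^2\le C/T$ for unit vectors $x,y$. In case (a), the others follow from Lemma 2.1 and from
$$
\|\mathbb EZ^2\|\le\|W\|\,\|\mathbb E(eW'e)\|\le CT^{-1/2}.
$$

In case (b), $G$ is symmetric. The entries of $U'eV$ are uncorrelated with variance $\sigma^2$, so for symmetric $M$,
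$$
\mathbb E(GMG)=\sigma^2\{{\rm Tr}(SM)\,S+SMS\}.
$$
Thus $\mathbb EG^2=D+\sigma^2S^2\le2\sigma^2\tau S$. Since ${\rm Tr}(S^2)=1$, also $\mathbb E(GSG)\le\varrho^2S$ with $\varrho^2=\sigma^2(1+\|S\|^2)$. Iterating, and using $\tau\|S\|\le C$, proves (A.5).

*Step 2: the resolvent.* By (A.3) and (A.5),
$$
H_{\rm free}(z)=z^{-1}(z-\ell_2^*)(z-\ell_1)+O(T^{-1/2}).
$$
Consider an annulus $(1+\epsilon/2)\rho\le|z|\le C_1$. There both factors have bounded inverses, by their Neumann series. Hence
$$
H_{\rm free}^{-1}=z(z-\ell_1)^{-1}(z-\ell_2^*)^{-1}+O(T^{-1/2}).
$$
By (A.5), $x'(z-\ell_1)^{-1}=x'/z+O(T^{-1/2})$ and $(z-\ell_2^*)^{-1}y=y/z+O(T^{-1/2})$. It follows that $x'H_{\rm free}^{-1}y=x'y/z+O(T^{-1/2})$.

Apply Lemma A.1 on a $T^{-1}$-net of the annulus, with $x,y$ ranging over an orthonormal basis of $\mathcal V$. As $H$ is Lipschitz in $z$, we obtain wpa1, on the whole annulus,
$$
\mathcal R:=H^{-1}=O(1),\qquad \mathcal R_{11}=I/z+O(T^{-b}).
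$$
If $C_1$ is large, (A.4) gives $\mathcal R=I/z+O(|z|^{-2})$ for $|z|\ge C_1$. So $z^2(\mathcal R_{11}-I/z)$ is analytic and bounded on $|z|\ge(1+\epsilon/2)\rho$. By the maximum principle it is $O(T^{-b})$ there. Consequently $\mathcal R_{11}^{-1}=z+O(T^{-b})$ and $\|\mathcal R\|\le C/|z|$. Now (4.1) follows from (A.4) and the identities
$$
H_{22}^{-1}=\mathcal R_{22}-\mathcal R_{21}\mathcal R_{11}^{-1}\mathcal R_{12},\qquad \mathcal R_{11}^{-1}=H_{11}-H_{12}H_{22}^{-1}H_{21}.
$$

*Step 3: powers.* Take $G=Z$. Both $\ell_2^*x$ and $\ell_2^*\ell_1$ are $O(T^{-1/2})$, so induction gives $Z_{\rm free}^jx=\ell_1^jx+O(C^jT^{-1/2})$. By (A.3),
$$
x'Z_{\rm free}^{*j}Z_{\rm free}^jx=x'\mathcal S^j[I]x+O(C^jT^{-1/2}).
$$
Let $\mathcal N$ have $(2j+1)\times(2j+1)$ blocks. Its superdiagonal consists of $j$ copies of $Z'$ followed by $j$ copies of $Z$, and its other blocks are zero. For a small constant $t>0$, the matrix $L=I-t\mathcal N$ is admissible and $\|L_{\rm free}^{-1}\|\le2$. The upper right block of $L^{-1}$ is $t^{2j}Z'^jZ^j$. Lemma A.1(ii) gives
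$$
\|Z^jx\|^2=x'\mathcal S^j[I]x+O(C^jT^{-b})
$$
with overwhelming probability. Take a union bound over $j$ and over an orthonormal basis of vectors $x$, and sum over the basis. Since $C^j$ and $\rho^{-2j}$ are at most $T^{o(1)}$, Lemma 2.1 yields (4.2). ∎

### A.4 Proof of Theorem 4.3

We need a deterministic lemma that allows unbounded eigenvalues.

**Lemma A.2.** *Fix $d$ and $0<r_0<r_*$, and let $r_T\to r_*$. For each $T$, let $\Theta$ be a $d\times d$ matrix with eigenvalues $\theta_j$. Let $\mathcal E(z)$ be analytic on $|z|>r_0$, with $\|\mathcal E(z)\|\le\eta$. Suppose that either $\eta(1+\|\Theta\|)^{{\rm rank}\,\Theta}\to0$, or $\Theta$ is real symmetric and $\eta\to0$. Let $\lambda_1,\dots,\lambda_m$ be the zeros of $\det(z-\Theta-\mathcal E(z))$ in $|z|>r_T$. Then eventually $m\le d$, and the $\theta_j$ can be ordered so that*
$$
\sum_{j\le m}\lambda_j=\sum_{j\le m}\theta_j+o(1),\qquad |\theta_j|\ge r_*-o(1)\ \ (j\le m),\qquad |\theta_j|\le r_*+o(1)\ \ (j>m).
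$$

*Proof.* It suffices to argue along subsequences on which each $\theta_j$ has a limit in $\mathbb C\cup\{\infty\}$. Put
$$
f(z)=\det(z-\Theta-\mathcal E(z))/\det(z-\Theta).
$$
We first show that $f\to1$ uniformly on compact subsets of $\{|z|>r_0\}$ that avoid the limits. In the symmetric case this holds because $(z-\Theta)^{-1}$ is bounded on such sets. In the other case the denominator is bounded away from zero, and all but ${\rm rank}\,\Theta$ singular values of $z-\Theta$ are bounded. Expanding the determinant in the singular bases of $z-\Theta$ shows that numerator and denominator differ by at most $C\eta(1+\|\Theta\|)^{{\rm rank}\,\Theta}$.

Choose $r_1\in(r_0,r_*)$ different from the modulus of every limit. Choose $r_2>r_*$ larger than the modulus of every finite limit. By Rouché's theorem, the zeros in $r_1\le|z|\le r_2$ can be paired with the $\theta_j$ in that annulus so that the differences tend to zero.

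Near infinity $f(z)=1-{\rm Tr}\,\mathcal E(\infty)/z+O(z^{-2})$. On $|z|=r_2$ we have $f\to1$ and $f'\to0$. By the argument principle, there are as many $\lambda_j$ as $\theta_j$ in $|z|>r_2$, and
$$
\sum_{|\lambda_j|>r_2}\lambda_j-\sum_{|\theta_j|>r_2}\theta_j={\rm Tr}\,\mathcal E(\infty)-\frac1{2\pi\mathrm i}\oint_{|z|=r_2}z\,\frac{f'(z)}{f(z)}\,dz\to0 .
$$
List first the $\theta_j$ outside radius $r_2$ and those paired with a zero of modulus above $r_T$. ∎

**Proof of Theorem 4.3.** We may pass to a subsequence on which $\rho$ converges. All bounds below hold wpa1. Put $\widetilde Z=B-A$. Since $\langle W,X_1\rangle=\nu$ and $\langle W,X_k\rangle=0$ for $k\ge2$,
$$
{\rm Tr}\,\widetilde Z=\nu(\widehat\beta^{\rm or}-\widetilde\beta_1). \tag{A.6}
$$
Lemma 4.1 gives $\|\widetilde Z-Z\|\le T^{-1/2}\log T$.

*Step 1: the scale.* By (4.2), $\|Z\|_{HS}^2\ge cT$. Together with $\|Z\|\le C$ this gives $s_{2R+1}(Z)\ge c$. Weyl's inequalities yield $c\le s_{R+1}(B)\le C$, and then
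$$
c\,(1+s_j(A))\le\bar s_j\le C\,(1+s_j(A)),\qquad j\le R+1. \tag{A.7}
$$
As $\kappa\to\infty$, it follows that $\widehat r\le{\rm rank}(A)$. The maximality of $\widehat r$ gives $\bar s_j<\kappa\bar s_{j+1}^{R+1}$ for $\widehat r<j\le R$. Starting from $\bar s_{R+1}=1$, we get
$$
\|\widehat B\|+\bar s_{\widehat r+1}\le(\log T)^C. \tag{A.8}
$$
The matrix $\widehat B-\widetilde Z$ has rank at most $2R$, so $\|\widehat B-Z\|_{HS}\le(\log T)^C$. By telescoping, $\|\widehat B^j-Z^j\|_{HS}\le T^{o(1)}$ for $j\le J+1$. This is negligible relative to $\|Z^j\|_{HS}=T^{1/2+o(1)}$. Now (4.2) and Lemma 2.1 give $\widehat\rho=\rho+o_P(1)$, both for $J\to\infty$ and for separable errors with $J=1$.

*Step 2: removing the large components.* Write $r=\widehat r$. Let $M_1$ and $M_2$ project onto the orthogonal complements of the column and row spaces of $A-A_{(r)}$. We claim that
$$
\widehat B=A_{(r)}+M_1\widetilde ZM_2+\Delta,\qquad {\rm rank}(\Delta)\le3r,\qquad \|\Delta\|\le C\kappa^{-1}\bar s_{r+1}^{\,r-R}. \tag{A.9}
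$$
For $r=0$ this holds with $\Delta=0$.

For $r\ge1$, put $F=A_{(r)}+\widetilde Z$, so that $\|F\|\le C\bar s_{r+1}$. Let $B-\widehat B=\widehat U\widehat S\widehat V'$ be the rank $r$ singular value decomposition. From $M_1\widehat U\widehat S=M_1B\widehat V=M_1F\widehat V$ we get
$$
\|M_1\widehat U\widehat S\|\le\|F\|,\qquad \|M_1\widehat U\|\le\phi:=\|F\|/s_r(B).
$$
Likewise $\|M_2\widehat V\|\le\phi$. The projectors $M_1$ and $I-\widehat U\widehat U'$ have equal rank, so they differ in norm by at most $\phi$. The same holds for $M_2$ and $I-\widehat V\widehat V'$. Therefore
$$
\|M_1BM_2-\widehat B\|\le\|M_1\widehat BM_2-\widehat B\|+\|M_1\widehat U\widehat S\widehat V'M_2\|\le\phi\,(2\|\widehat B\|+\|F\|)\le C\,\frac{\bar s_{r+1}^2}{\bar s_r}.
$$
By the definition of $\widehat r$ this is at most $C\kappa^{-1}\bar s_{r+1}^{1-R}$. Finally, $M_1BM_2=A_{(r)}+M_1\widetilde ZM_2$, and this matrix differs from $B$ by rank at most $2r$. This proves (A.9).

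*Step 3: locating the outliers.* Let $\mathcal V$ be a non-random space of dimension $2R$ that contains the column and row spaces of $A$. For every possible $r$, the projectors $M_1,M_2$ preserve $\mathcal V$ and act as the identity on $\mathcal V^\perp$. The matrix $A_{(r)}$ vanishes outside its $(1,1)$ block, which we call $\Theta$.

By (4.1), the Schur complement of the $(2,2)$ block in $z-M_1ZM_2$ is
$$
z-M_1\big[Z_{11}+Z_{12}(z-Z_{22})^{-1}Z_{21}\big]M_2=z+O(T^{-b}).
$$
The off-diagonal blocks and the inverse of the $(2,2)$ block are bounded. A perturbation of small norm thus keeps that block invertible and changes the Schur complement by at most a multiple of its norm. By (A.9), for $|z|\ge(1+\epsilon/2)\rho$,
$$
\det(z-\widehat B)=\det(z-\widehat B_{22})\,\det(z-\Theta-\mathcal E(z)),
$$
where the first factor does not vanish, $\mathcal E$ is analytic, and $\|\mathcal E(z)\|\le\eta:=C(T^{-b}+\|\Delta\|)$. By (A.7)–(A.9),
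$$
\eta\,(1+\|\Theta\|)^{{\rm rank}\,\Theta}\le C\eta\,\bar s_{r+1}^{\,R-r}\le(\log T)^CT^{-b}+C/\kappa\to0 .
$$
Lemma A.2 applies with $r_T=(1+\epsilon)\widehat\rho$. It gives the stated ordering, and shows that the discarded eigenvalues sum to $\sum_{j\le m}\theta_j+o_P(1)$.

Letting $z\to\infty$ in (4.1) gives $\|Z_{11}\|\le CT^{-b}$. Hence ${\rm Tr}(M_1\widetilde ZM_2)={\rm Tr}\,\widetilde Z+o_P(1)$. Also $|{\rm Tr}\,\Delta|\le C/\kappa$. We conclude that
$$
{\rm Tr}_{\rm in}(\widehat B)={\rm Tr}\,\widetilde Z+\sum_{j>m}\theta_j+o_P(1).
$$
With (A.6), this is the first expansion.

*Step 4: spherical errors.* Let $\mathcal V$ contain the range of $\mathcal H(\Gamma)$, and let $\Theta$ be the $(1,1)$ block of this symmetric matrix. The non-zero eigenvalues of the block matrix in $\widehat\beta^{\rm sym}$ are the zeros of
$$
\det\big(z-\mathcal H(Y-\widetilde\beta\cdot X)+\widehat\rho^{\,2}\tau S/z\big).
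$$
By Lemma 4.1 and Step 1, the matrix inside equals $H(z)-\mathcal H(\Gamma)+o_P(1)$, uniformly on $|z|\ge(1+\epsilon/2)\sigma$. As in Step 3, its Schur complement is $z-\Theta-\mathcal E(z)$ with $\sup_z\|\mathcal E(z)\|=o_P(1)$. The symmetric case of Lemma A.2 applies. The trace of the block matrix is
$$
\sqrt2\,\langle W,Y-\widetilde\beta\cdot X\rangle=\sqrt2\,\nu(\widehat\beta^{\rm or}-\widetilde\beta_1)+{\rm Tr}\,\Theta .
$$
Subtracting the discarded eigenvalues completes the proof. ∎

### A.5 Proofs of Theorems 3.1 and 3.3

**Proof of Theorem 3.1.** (i) The matrix $A_{(\widehat r)}$ has at most $R^0-\widehat r$ non-zero eigenvalues. In Theorem 4.3 the first $m$ are non-zero wpa1. So $\widehat R=\widehat r+m\le R^0$, and at most $R^0-\widehat R$ non-zero terms remain in the expansion. Each has modulus at most $(1+\epsilon)\rho+o_P(1)$.

(ii) If $R^0\ge1$, (A.7) gives $\bar s_{R^0}/\kappa\to\infty$ and $\bar s_{R^0+1}\le C$. Hence $\widehat r\ge R^0$ wpa1. Now apply (i).

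(iii) For suitable $T\times R^0$ matrices $x,y$,
$$
\mathcal H(\Gamma)=xy'+yx'=\tfrac12(x+y)(x+y)'-\tfrac12(x-y)(x-y)' .
$$
This matrix has at most $R^0$ positive and at most $R^0$ negative eigenvalues. Hence $|\sum_{j>m}\theta_j|\le(1+\epsilon)R^0\sigma+o_P(1)$. ∎

**Proof of Theorem 3.3.** Part (i) follows from Theorem 3.1 and the triangle inequality.

For (ii), take a subsequence along which the coverage tends to its lower limit. Refine it so that $R^0$ is constant and the following converge, possibly to infinity: $\rho$, $\omega$, the eigenvalues of each $A_{(r)}$ for $r\le R$, and the numbers
$$
\frac{\log(1+s_r(A))-(R+1)\log(1+s_{r+1}(A))}{\log\log T},\qquad 1\le r\le R .
$$
Almost every $\zeta$ differs from the limits of these numbers. For such $\zeta$, (A.7) shows that $\widehat r$ equals a constant wpa1. For almost every $\epsilon$, no limiting eigenvalue has modulus $(1+\epsilon)\lim\rho$.

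For such tuning constants, Theorem 4.3 shows that $\widehat a$ and $(\widehat\beta^{\rm tr}-\widehat\beta^{\rm or})/{\rm se}$ converge in probability to constants $a$ and $a_0$. Theorem 3.1 gives $|a_0|\le a$. Hence $(\widehat\beta^{\rm tr}-\beta_1^0)/{\rm se}\Rightarrow\mathcal N(a_0,1)$, and the limiting coverage given $(\epsilon,\zeta)$ is at least $1-\alpha$. Fatou's lemma removes the conditioning. The argument for $\widehat\beta^{\rm sym}$ uses the eigenvalues of $\mathcal H(\Gamma)$ in the same way. ∎

### A.6 Proof of Theorem 4.4

Let $\Lambda_\theta$ be the density of $\mathcal K_\theta\Xi$ with respect to the law of $\Xi$. We first show that $\mathbb E\Lambda_\theta(\Xi)^2$ is bounded. Tildes denote independent copies.

*Step 1: Type II.* Since ${\rm Tr}(S^2)=1$, we have $\mathbb E\exp(t\,g'S\widetilde g)\le\exp(t^2/2)$ for all $t$. With an independent standard normal $w$,
$$
\mathbb E\Lambda_\theta^2=\mathbb E\exp\{\theta^2(g'S\widetilde g)^2/2\}=\mathbb E\exp(\theta w\,g'S\widetilde g)\le\mathbb E\exp(\theta^2w^2/2)=(1-\theta^2)^{-1/2}.
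$$

*Step 2: Type I.* Let $\mathbb P_r$ be the law of two standard normal vectors with cross-covariance $rI$. Let $m_r$ be its density with respect to $\mathbb P_0$. Mehler's formula states that $m_r(x,y)=\sum_{\mathbf k}r^{|\mathbf k|}h_{\mathbf k}(x)h_{\mathbf k}(y)$, where the $h_{\mathbf k}$ are the orthonormal Hermite polynomials.

Given $u$, the transformation changes only the law of $\Xi v$, from $\mathcal N(0,I)$ to $\mathcal N(\theta u,(1-\theta^2)I)$. So $\Lambda_\theta(\Xi)=\mathbb E_u\,m_\theta(u,\Xi v)$. The vectors $\Xi v$ and $\Xi\widetilde v$ have cross-covariance $qI$, where $q=v'\widetilde v$. Mehler's formula gives
$$
\mathbb E\Lambda_\theta^2=\mathbb E\,m_{\theta^2q}(u,\widetilde u).
$$
Now $q$ depends only on $x=U'u$ and $y=U'\widetilde u$:
$$
q=\frac{x'S^2y}{\|Sx\|\,\|Sy\|}.
$$
The density $m_r$ factorizes over orthogonal coordinates, and the other $N-T$ coordinates integrate to one. Thus $\mathbb E\Lambda_\theta^2=\mathbb E_0\,m_{\theta^2q}(x,y)$, with $x,y\in\mathbb R^T$.

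Put $w=T^{-1/2}$ and $\bar r=(1+\theta^2)/2$. For large $T$, the fundamental theorem of calculus gives
$$
m_{\theta^2q}\le\int_{-\bar r}^{\bar r}1\{|r-\theta^2q|\le w\}\Big(\frac{m_r}{2w}+|\partial_rm_r|\Big)dr .
$$
The Fisher information of $\mathbb P_r$ is $T(1+r^2)/(1-r^2)^2$, which is at most $CT$ on this range. Taking expectations and using the Cauchy–Schwarz inequality under $\mathbb P_r$,
$$
\mathbb E\Lambda_\theta^2\le C\sqrt T\int_{-\bar r}^{\bar r}\mathbb P_r\big(|r-\theta^2q|\le w\big)^{1/2}\,dr. \tag{A.10}
$$

Under $\mathbb P_r$, each of $x'S^2y-r$, $\|Sx\|^2-1$ and $\|Sy\|^2-1$ is a weighted sum of independent centered subexponential variables. The weights sum to one and are at most $C/T$. Bernstein's inequality gives $\mathbb P_r(|q-r|\ge t)\le Ce^{-cTt^2}$ for $0\le t\le2$. The event in (A.10) implies
$$
|q-r|\ge\theta^2|q-r|\ge(1-\theta^2)|r|-w .
$$
So the integral in (A.10) is $O(T^{-1/2})$, and $\mathbb E\Lambda_\theta^2\le C$.

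*Step 3: mutual contiguity.* The second moment bound shows that $\mathcal K_\theta\Xi$ is contiguous to $\Xi$. For the other direction we use Borell's (1982) reverse hypercontractive inequality, in the two-function form of Mossel et al. (2006). For non-negative $f_1,f_2$ and $0<s<1$ it states that
$$
\mathbb E\big[f_1(\Xi)\,f_2(s\Xi+\sqrt{1-s^2}\,\widetilde\Xi)\big]\ge\big(\mathbb Ef_1(\Xi)^{1-s}\;\mathbb Ef_2(\Xi)^{1-s}\big)^{1/(1-s)} .
$$
Choose $s\in(|\theta|,1)$. Comparing conditional means and covariances shows that, for either type, $s\,\mathcal K_{\theta/s}\Xi+\sqrt{1-s^2}\,\widetilde\Xi$ has the law of $\mathcal K_\theta\Xi$. Take $f_1=\Lambda_{\theta/s}$ and $f_2=1_{\mathcal A}$. Since $\mathbb Ef_1=1$ and $\mathbb Ef_1^2\le C$, Hölder's inequality gives $\mathbb Ef_1^{1-s}\ge c$. Hence, for every event $\mathcal A$,
$$
\mathbb P(\mathcal K_\theta\Xi\in\mathcal A)\ge c\,\mathbb P(\Xi\in\mathcal A)^{1/(1-s)} .
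$$
This proves the theorem for $n=1$. Mutual contiguity is preserved when the same Markov kernel is applied to both laws. So $\mathcal K_\theta^{j+1}\Xi$ and $\mathcal K_\theta^j\Xi$ are mutually contiguous for each $j$, and the result follows by transitivity. ∎

### A.7 Proof of Theorem 3.2

Normalize $\sigma=1$. In the first case of the theorem, use Type I with $\theta\in(0,1)$ such that $(1-\theta^2)^R\ge\delta$, and put $\gamma'=\theta$. In the second case, use Type II and put $\gamma'=\theta/\sqrt2$. By the hypotheses, we may choose $\theta$ so that $\gamma'=\gamma$, or so that $\gamma'>\gamma$.

For $n\le R$, conditionally on the auxiliary draws, $\mathcal K_{\pm\theta}^n\Xi=\Gamma_\pm+\Xi\Pi$ with ${\rm rank}(\Gamma_\pm)\le n$. For Type II, $\Pi=I$. For Type I, with $\Pi_j=I-(1-\sqrt{1-\theta^2})v_jv_j'$,
$$
\Pi=\Pi_1\cdots\Pi_n,\qquad \Gamma_\pm=\pm\theta\sum_{j\le n}u_jv_j'\,\Pi_{j+1}\cdots\Pi_n .
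$$
The row covariance $\Sigma=\Pi'\Pi$ satisfies $\delta I\le\Sigma\le I$, so each conditional law belongs to $\mathcal P_\delta$. Since $\Sigma-I$ has rank at most $n$, we have $1\ge\omega^2\ge1-C/T$.

For Type I, $\|W'u_j\|\to1$ and $v_j'v_l\to0$ in probability for $j\ne l$, because ${\rm Tr}(S^4)\to0$. For both types it follows that
$$
\langle W,\Gamma_\pm\rangle=\pm n\gamma'+o_P(1). \tag{A.11}
$$

*Part (i).* Take $\gamma'>\gamma$ and $\beta^0=0$. Let $Q_\pm$ be the law of $Y=\mathcal K_{\pm\theta}^R\Xi$. The statistic $D=\nu\check\beta-\langle W,Y\rangle$ satisfies
$$
\nu(\check\beta-\widehat\beta^{\rm or})=D+\langle W,\Gamma_\pm\rangle .
$$
Suppose that the supremum in (i) tends to zero along a subsequence. By (A.11), $Q_+(D<0)\to1$ and $Q_-(D>0)\to1$ along it. This contradicts Theorem 4.4.

*Part (ii).* Let $(\beta^0,\Gamma^0)$ be the given sequence. Take $\gamma'=\gamma$ and $n=R-R^0$. The statistic $D=\nu\check\beta-\langle W,Y-\Gamma^0\rangle$ is $o_P(1)$ when $Y=\beta^0\cdot X+\Gamma^0+\Xi$. By Theorem 4.4 it is also $o_P(1)$ when $\Xi$ is replaced by $\mathcal K_\theta^n\Xi$. The same is true of $\check\chi-\chi$, where that statistic is given.

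By Markov's inequality, we can select a non-random sequence of auxiliary draws along which these convergences and (A.11) hold. Along that sequence,
$$
\nu(\check\beta-\beta_1^0)=D+\langle W,\Gamma_+\rangle+\langle W,\Xi\Pi\rangle\Rightarrow\mathcal N(n\gamma,1).
$$
The coverage of the interval tends to $\mathbb P(|\mathcal N(n\gamma,1)|\le\chi)$. Both claims follow.

*Part (iii).* Take $\gamma'>\gamma$ and $h>\chi$. Consider $Y=\mp hW+\mathcal K_{\pm\theta}^R\Xi$. As $W$ is a linear combination of the regressors, this is a mixture of models in $\mathcal P_\delta$ with $\beta_1^0=\mp h/\nu$.

Write $Y=tW+Y^\perp$, where $t=\langle W,Y\rangle$. The laws $Q_\pm^\perp$ of $Y^\perp$ do not depend on $h$, and they are mutually contiguous by Theorem 4.4. Hence
$$
\pi_0:=\liminf_{T\to\infty}\int\min(dQ_+^\perp,dQ_-^\perp)>0 .
$$
Given the auxiliary draws, $Y$ is Gaussian with precision operator $M\mapsto M\Sigma^{-1}$. Given also $Y^\perp$, the variable $t$ is normal with variance $1/\langle W,W\Sigma^{-1}\rangle$ and mean
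$$
\mp h+\langle W,\Gamma_\pm\rangle-\frac{\langle W\Sigma^{-1}-W,\ Y^\perp-\mathbb EY^\perp\rangle}{\langle W,W\Sigma^{-1}\rangle},
$$
where the expectation is conditional on the draws. We have $\|W\Sigma^{-1}-W\|_{HS}=O(T^{-1/2})$. So the variance tends to one, and the mean is $\pm(\gamma'R-h)+o_P(1)$. The law of $(t,Y^\perp)$ is therefore within $o(1)$, in total variation, of
$$
\mathcal N\big(\pm(\gamma'R-h),1\big)\otimes Q_\pm^\perp .
$$

The interval cannot contain both $h/\nu$ and $-h/\nu$. The sum of its two non-coverage probabilities is thus at least the integral of the minimum of the two densities. For product measures, that integral is at least the product of the corresponding integrals for the factors. With $\Phi$ the standard normal distribution function, validity implies
$$
\alpha\ge\pi_0\,\Phi(-|h-\gamma'R|)\qquad\text{for every }h>\chi .
$$
Let $\alpha<\pi_0/2$. Then $\chi\ge\gamma'R$, since otherwise we could take $h=\gamma'R$. Letting $h\downarrow\chi$ gives $\chi\ge\gamma'R+z_{1-\alpha/\pi_0}$. Finally, $z_{1-\alpha/\pi_0}-z_{1-\alpha/2}\to0$ as $\alpha\to0$, and $\gamma'>\gamma$. ∎
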